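\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=20mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pj}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\epsilon}
\newcommand{\bm}{\mathbf m}
\newcommand{\bs}{\mathbf s}
\newcommand{\Rk}[1]{(\mathrm R_{#1})}
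\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Ric}{Ric}
\title{Boundedness of rationally connected minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Fix $n$, $k$ and $\eps>0$. Consider $n$-dimensional $\eps$-lc pairs $(X,B)$ such that $K_X+B$ is pseudo-effective and has degree at most $k$ on a very free rational curve in the smooth locus. We prove that they are birationally bounded. The coefficients of $B$ are arbitrary real numbers, and neither an integral polarization nor a map to a bounded variety is given. If $K_X+B$ is nef and its volume is bounded below, the varieties $X$ are bounded. Without a volume bound, we still bound the log canonical thresholds and Picard numbers of these minimal models, and we prove a bound for Betti numbers in the smooth setting. It follows that compact K\"ahler manifolds with Ricci curvature bounded below have bounded Betti numbers if either the holomorphic sectional curvature is at least one or the smallest Ricci eigenvalue has mean value at least one.
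\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

All varieties are defined over $\C$.

Most boundedness theorems in birational geometry start from something discrete, such as an integral polarization or a boundary whose coefficients stay away from zero. Jiao~\cite{Jiao}, proving a conjecture of Birkar, showed that over a fixed projective space the boundary need not be discrete at all. The birational morphisms $f\colon X\to\Pj^n$ are bounded as soon as $(X,B)$ is $\eps$-lc, $K_X+B$ is $f$-nef, and $\deg f_*B$ is bounded. We ask whether the fixed target can be discarded as well. Up to a constant, $\deg f_*B$ is the degree of $K_X+B$ on the preimage of a general line. We show that this one intersection number suffices, with the line replaced by any very free rational curve. The variety no longer has to be rational, and birational boundedness becomes part of the conclusion.

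Rational curves of bounded degree are the basis of the boundedness of smooth Fano varieties \cite{Campana,KMM}. There they bound the volume of an ample line bundle, and Matsusaka's theorem applies. A bound for the volume of a real class has no such consequence; see Remark~\ref{rem:examples}. The boundedness theorems for pairs in \cite{HMX,BirkarPolarised} assume that the coefficients lie in a DCC set or are bounded away from zero. Arbitrary coefficients are allowed when $-(K_X+B)$ is nef. Birkar proved boundedness in the Fano case \cite{BirkarBAB}, and boundedness in codimension one in the rationally connected case \cite{BirkarBeyond}; see also \cite{ConeRC}. In the theorems below, $K_X+B$ may be positive.

Recall that a rational curve $\Pj^1\to X$ in the smooth locus is \textit{very free} if the pullback of $T_X$ is ample.

\begin{alphthm}[Boundedness without a target]\label{thm:main}
Fix positive integers $n,k$ and $0<\eps<1$. Consider projective pairs $(X,B)$ of dimension $n$, with $B$ an $\R$-boundary, and $\R$-Cartier $\R$-divisors $L$ on $X$ such that
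\begin{enumerate}
\item $(X,B)$ is $\eps$-lc;
\item $L$ and $L-(K_X+B)$ are nef;
\item the smooth locus of $X$ contains a very free rational curve $C$ with $L\cdot C\le k$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[(a)] There is a smooth projective variety $V$ in a bounded family and a birational map $V\dashrightarrow X$ whose inverse contracts no divisor. In particular, the varieties $X$ are birationally bounded and their class groups have bounded rank.
\item[(b)] There is $\alpha=\alpha(n,k,\eps)>0$ such that $\lct(X,B;D)\ge\alpha$ for every effective $\R$-Cartier divisor $D\equiv L$.
\item[(c)] For every $w>0$, the varieties $X$ with $L^n\ge w$ form a bounded family. They carry very ample divisors $H_X$ of bounded degree with $H_X-L$ ample.
\end{enumerate}
\end{alphthm}

The main case is a minimal model, with $L=K_X+B$. Jiao's varieties are covered by taking $L=K_X+B+(2n+1)f^*\cO(1)$. We use his discrepancy inequality in the proof, so we do not obtain a new proof of his theorem. Every bounded family of smooth rationally connected varieties satisfies the hypotheses of (c) for some $k$ and $w$. For such varieties, (c) is therefore a necessary and sufficient criterion for boundedness.

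The birational part of the statement needs no nefness.

\begin{alphthm}[Birational boundedness]\label{thm:birational}
Fix $n,k,\eps$ as above. There is $r=r(n,k,\eps)$ with the following property. Let $(X,B)$ be a projective $\eps$-lc pair of dimension $n$ with $K_X+B$ pseudo-effective. Suppose that $(K_X+B)\cdot C\le k$ for a very free rational curve $C$ in the smooth locus. Then there are a smooth projective variety $Y$ birational to $X$ and a very ample divisor $H$ on $Y$ with
\[
 H^n\le r,\qquad B_Y^{\log}\cdot H^{n-1}\le r.
\]
Here $B_Y^{\log}$ is the strict transform of $B$ plus the reduced exceptional divisor of $Y\dashrightarrow X$.
\end{alphthm}

For smooth varieties we also control the cohomology, however small the volume is.

\begin{alphthm}[Betti numbers]\label{thm:betti}
Let $X$ be a smooth projective variety of dimension $n$, and let $L$ be an $\R$-divisor such that $L$ and $L-K_X$ are nef. If $L\cdot C\le k$ for a very free rational curve $C$, then the sum of the Betti numbers of $X$ is bounded in terms of $n$ and $k$.
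\end{alphthm}

Since no integrality is required, the method applies to K\"ahler classes. A lower bound for the Ricci curvature then supplies the nefness of $L-K_X$.

\begin{cor}[K\"ahler manifolds]\label{cor:kahler}
Fix $n$ and $\kappa\ge0$. Consider compact K\"ahler manifolds $(X,\omega)$ of dimension $n$ with $\Ric(\omega)\ge-\kappa\omega$ that satisfy one of the following conditions:
\begin{enumerate}
\item the holomorphic sectional curvature is at least one;
\item the smallest eigenvalue $\rho$ of the Ricci tensor satisfies $\int_X\rho\,\omega^n\ge\int_X\omega^n$.
\end{enumerate}
These manifolds are projective and birationally bounded, and only finitely many Hodge diamonds occur among them. Those whose volume is at least a fixed $w>0$ form a bounded family.
\end{cor}

Case (2) extends the bound for the Betti numbers of Fano manifolds from Ricci curvature that is positive everywhere to Ricci curvature that is bounded below and positive on average. There is no Riemannian counterpart, since manifolds of positive Ricci curvature can have arbitrarily large Betti numbers \cite{ShaYang}.

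Theorems~\ref{thm:birational} and \ref{thm:main}(c) are proved together by induction on the dimension. As in \cite{BirkarBeyond}, we pass to the base of a Fano type fibration. We obtain the fibration by lowering the boundary to the pseudo-effective threshold, and the rational curve keeps this threshold away from zero. The usual discriminant on the base does not carry enough information to return to $X$. The fibration can degenerate along exceptional divisors of the base, even crepant ones, and these may have large degree on a bounded model. We therefore use the Fujino--Mori boundary \cite{FM} on a smooth base. We also replace the rational curve by a condition on subsheaves of $\Omega^1$, which passes to this base.

Once the base has a bounded model, Jiao's inequality bounds its log canonical thresholds. Local volumes and Diophantine approximation then bound the base of a relative minimal model, and Birkar's theorem \cite{BirkarFibrations} bounds the total space. For Theorem~\ref{thm:betti}, we approximate the whole log discrepancy function of $X$ by that of a log bounded sub-pair. On a smooth variety log discrepancies are integers, so rounding recovers enough of them to compute the Betti numbers by motivic integration.

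The results have two limits. When $L^n$ tends to zero we do not prove that $X$ itself is bounded, and we do not treat rational curves through the singular locus.

Section~\ref{sec:preliminaries} contains conventions and quoted results. Sections~\ref{sec:discrepancies} and \ref{sec:volume} study pairs that already have a bounded model. Sections~\ref{sec:base} and \ref{sec:induction} construct such models and prove Theorems~\ref{thm:main} and \ref{thm:birational}. Section~\ref{sec:applications} proves Theorem~\ref{thm:betti} and Corollary~\ref{cor:kahler} and gives examples.

\section{Preliminaries}\label{sec:preliminaries}

We use the terminology of \cite{KM,Laz}, and the minimal model program for klt pairs with big boundary \cite{BCHM}. A number or a family is \textit{bounded} if it is bounded in terms of the constants fixed in the statement at hand. After decreasing $\eps$, we assume that it is rational and at most $1/2$.

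\subsection{Divisors and discrepancies}

Valuations are divisorial and normalized, and $A(v,X,B)$ is the log discrepancy. A \textit{$\Q$-pair} is a pair with rational boundary. For a reduced simple normal crossing (SNC) divisor $\Sigma$ on a smooth variety $W$, one has $v(\Sigma)\le A(v,W,0)$. Hence a divisor $\Gamma$ with SNC support and coefficients at most $1-\eps$ satisfies
\begin{equation}\label{eq:snc}
 A(v,W,\Gamma)\ge\eps A(v,W,0)\ge\eps .
\end{equation}

We write $D\preceq D'$ if $D'-D$ is pseudo-effective. Let $\phi\colon W\dashrightarrow Z$ be a dominant rational map of normal projective varieties, and let $D$ be $\R$-Cartier on $Z$. We define $\phi^*D$ by pulling back to a resolution of $\phi$ and pushing forward to $W$. This preserves pseudo-effectivity. If $\phi$ is birational, we write $D_W$ for $\phi^*D$.

For a pair $(X,B)$ and a birational model $Y$, define $B_Y^{\mathrm{cr}}$ by $K_Y+B_Y^{\mathrm{cr}}=(K_X+B)_Y$, and define $B_Y^{\log}$ as in Theorem~\ref{thm:birational}. Then
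\begin{equation}\label{eq:log-crepant}
 B_Y^{\log}-B_Y^{\mathrm{cr}}=\sum_E A(E,X,B)\,E,
\end{equation}
where $E$ runs over the prime divisors on $Y$ that are exceptional over $X$.

\begin{lem}[Perturbation]\label{lem:perturb}
Let $(X,B)$ and $L$ satisfy \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main}, and let $P$ be an ample $\R$-divisor. There is a $\Q$-pair $(X,B')$ such that, for $L'=K_X+B'$, the divisors $L'-L$ and $L+P-L'$ are ample, and
\[
 \tfrac12A(v,X,B)\le A(v,X,B')\le2A(v,X,B)\qquad\text{for all }v.
\]
\end{lem}
\begin{proof}
Choose a general effective $G\sim_\R L+\frac12P-(K_X+B)$ with small coefficients. The divisors $B'$ supported on $\Supp(B+G)$ with $K_X+B'$ $\R$-Cartier form a rational affine space. Take a rational point $B'$ close to $B+G$. On a log resolution $W$, the crepant boundaries of $B$ and $B'$ differ by a divisor with SNC support and coefficients as small as we wish. The log discrepancies thus differ by a small multiple of $A(v,W,0)$, and \eqref{eq:snc} applies.
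\end{proof}

\subsection{Bounded models}

When a very ample divisor $H$ on an $n$-dimensional variety is understood, we put $\deg D=D\cdot H^{n-1}$.

\begin{defn}\label{defn:model}
An \textit{$r$-model} of a projective pair $(X,B)$ of dimension $n$ is a smooth projective variety $Y$ birational to $X$, with a very ample divisor $H$, such that $H^n\le r$ and $\deg B_Y^{\log}\le r$.
\end{defn}

\begin{lem}[Projections]\label{lem:projection}
Let $Y$ be a normal projective variety of dimension $n$, and let $H$ be very ample.
\begin{enumerate}
\item Every prime divisor $D$ is contained in a member of $|(\deg D)H|$.
\item If $L$ is nef, then $(\deg L)H-L$ is nef.
\item $|\deg K_Y|\le(n+1)H^n+(H^n)^2$.
\end{enumerate}
Suppose now that $Y$ is smooth.
\begin{enumerate}
\item[(4)] For a closed point $y$ and an $\R$-divisor $\Theta$, there is a finite morphism $\pi\colon Y\to\Pj^n$ with $\pi^*\cO(1)=\cO_Y(H)$ that is \'etale at $y$ and satisfies $\pi^*\pi_*\Theta=\Theta$ near $y$.
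\item[(5)] If $D\ge0$, then $(\deg D)H-D$ is nef, and $v(D)\le(\deg D)A(v,Y,0)$ for every $v$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\pi\colon Y\to\Pj^n$ be a finite linear projection, and let $D$ be a subvariety of codimension $c$. The cycle $\pi^*\pi_*D$ is defined because $\Pj^n$ is smooth. It is effective, contains $D$, and has class $(D\cdot H^{n-c})H^c$; see \cite[Chapter~8]{Fulton}. For divisors this gives (1). For curves, intersecting with $L$ gives (2). Adjunction to a general curve section gives (3).

For (4), choose $n$ general members of $|H|$ through $y$. They meet transversally at $y$, and their other common points are finite in number and lie outside $\Supp\Theta$. Together with a general member of $|H|$ they define $\pi$. Over the henselization at $\pi(y)$, the component of $Y$ containing $y$ maps isomorphically, and no other component meets $\Supp\Theta$. This proves (4).

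Applied to a prime divisor $D$, it shows that $\pi^*\pi_*D-D$ misses $y$. So $(\deg D)H-D$ is base point free. The last inequality follows from $\lct_y(D)\ge1/\operatorname{mult}_yD\ge1/\deg D$.
\end{proof}

\begin{lem}\label{lem:resolve}
Suppose that a normal variety $Y_0$, with a very ample divisor $H_0$, satisfies Definition~\ref{defn:model} except for smoothness. Then $(X,B)$ has an $r'$-model with $r'=r'(n,r)$.
\end{lem}
\begin{proof}
The polarized varieties $(Y_0,H_0)$ form a bounded family. By noetherian induction, they have resolutions $\mu\colon Y\to Y_0$ and very ample divisors $H$ such that $H$, $\mu^*H_0$ and the reduced exceptional divisor have bounded degree. By Lemma~\ref{lem:projection}(1), the strict transform of a prime divisor $D\subset Y_0$ has degree at most $(D\cdot H_0^{n-1})\deg\mu^*H_0$.
\end{proof}

\subsection{A numerical substitute for rational curves}

\begin{defn}\label{defn:R}
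Let $k>0$. An $\R$-divisor $D$ on a smooth projective variety $W$ \textit{satisfies $\Rk k$} if there is no nonzero coherent subsheaf $\cF\subseteq\Omega^1_W$ for which $D+k\det\cF$ is pseudo-effective.
\end{defn}

\begin{lem}\label{lem:R}
Let $D$ be an $\R$-divisor on a smooth projective variety $W$.
\begin{enumerate}
\item If $D\cdot C<k$ for a very free rational curve $C$, then $D$ satisfies $\Rk k$.
\item Let $\phi\colon W\dashrightarrow Z$ be a dominant rational map to a smooth projective variety, and suppose that $\phi^*D'\preceq cD$ with $c>0$. If $D$ satisfies $\Rk k$, then $D'$ satisfies $\Rk{ck}$.
\item If $D$ is pseudo-effective and satisfies $\Rk k$, then $H^1(W,\cO_W)=H^2(W,\cO_W)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
A subsheaf $\cF$ of rank $d$ gives a nonzero map from the line bundle $\det\cF$ to $\Omega^d_W$. Restricting it to a general deformation of $C$ shows that $\det\cF\cdot C\le-1$. The deformations of $C$ cover $W$, so (1) follows.

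For (2), take $\cF\subseteq\Omega^1_Z$, and let $\cF'\subseteq\Omega^1_W$ be the saturated subsheaf generated by its pullback. The map $\phi^*\det\cF\to\Omega^d_W$ is regular in codimension one and factors through $\det\cF'$. Thus $\phi^*(D'+ck\det\cF)\preceq c(D+k\det\cF')$, which proves (2).

A nonzero holomorphic $1$-form, or the top nonzero power of a holomorphic $2$-form, is a section of $\det\cF$ for some saturated $\cF\ne0$. Then $D+k\det\cF$ would be pseudo-effective. Hodge symmetry gives (3).
\end{proof}

\subsection{Fano type fibrations}

Let $(X,\Theta)$ be a projective $\eps$-lc $\Q$-pair of dimension $n$. Let $f\colon X\to Z$ be a contraction such that $K_X+\Theta\sim_\Q f^*Q$ and $\Theta$ is big over $Z$. For prime divisors $E$ over $X$ and $T$ over $Z$, write $E\mapsto T$ if $\ord_E|_{K(Z)}=m_E\ord_T$ with $m_E>0$. Put
\[
 a(T)=\inf_{E\mapsto T}\frac{A(E,X,\Theta)}{m_E}.
\]
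If $T$ lies on $Z$, then $a(T)\le1$, because $\Theta\ge0$. On each birational model $S$ of $Z$, the moduli part $M^S$ is defined by
\begin{equation}\label{eq:cbf}
 Q_S=K_S+\sum_{T\subset S}\bigl(1-a(T)\bigr)T+M^S.
\end{equation}
By \cite{Ambro}, on every sufficiently high smooth model $S$ the divisor $M^S$ is nef, and $M^{S'}=(M^S)_{S'}$ for all models $S'$.

\begin{thm}[Birkar]\label{thm:birkar}
In this situation the following hold.
\begin{enumerate}
\item There is a rational number $0<\delta\le1/2$, depending only on $n$ and $\eps$, such that $a(T)\ge\delta$ for every $T$.
\item Let $H_Z$ be very ample on $Z$, with $H_Z^{\dim Z}\le r$ and $H_Z-Q$ ample. Then $X$ has a very ample divisor $H$ such that $H^n$ and $f^*H_Z\cdot H^{n-1}$ are bounded in terms of $n,r,\eps$.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem~1.1]{BirkarBeyond}. Part (2) is \cite[Theorems~1.2 and 1.3]{BirkarFibrations}, applied to $\Theta+\frac12f^*G$ with $G\in|H_Z|$ general. In (2), $Z$ may be a point and $f$ may be birational.

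We also use the following consequence of Kodaira's lemma and Bertini's theorem.
\begin{enumerate}
\item[$(*)$] Let $\Delta$ have SNC support and coefficients at most $1-\delta$ on a smooth projective variety $S$, and let $P$ be a nef and big $\Q$-divisor. Then there is an effective $D\sim_\Q P$ such that $(S,\Delta+2D)$ is sub-$\delta/2$-lc.
\end{enumerate}
Let $P$ be a nef and big $\Q$-Cartier $\Q$-divisor on $Z$. Applying $(*)$ to $M^S+P_S$ on a high model $S$ and pushing forward, we obtain a $\Q$-pair with
\begin{equation}\label{eq:ordinary-base}
 (Z,\Delta_Z)\ \text{ $\delta/2$-lc},\qquad K_Z+\Delta_Z\sim_\Q Q+P.
\end{equation}

\section{Discrepancies over a bounded model}\label{sec:discrepancies}

We use the following part of \cite[Theorem~A]{Jiao}.

\begin{thm}[Jiao]\label{thm:jiao}
For $n\ge2$ there is $\gamma=\gamma(n,r,\eps)>0$ with the following property. Let $h\colon V\to\Pj^n$ be a projective birational morphism. Suppose that $(V,\Gamma)$ is an $\eps$-lc pair, $K_V+\Gamma$ is $h$-nef, and $\deg h_*\Gamma\le r$. Then $A(v,V,\Gamma)\ge\gamma A(v,\Pj^n,0)$ for every $v$.
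\end{thm}

\begin{setup}\label{setup:model}
Let $(X,B)$ be a projective $\eps$-lc $\Q$-pair of dimension $n$, with an $r$-model $(Y,H)$. Assume that $L=K_X+B$ is nef and big, hence semiample. Let $p\colon W\to X$ and $g\colon W\to Y$ be a common resolution. Constants depend only on $n,r,\eps$.
\end{setup}

Following \cite{Jiao}, we transfer the pair to a sub-pair on $Y$. Take a general $G_0\in|\ell p^*L|$, with $\ell$ large and divisible, and put $G=G_0/\ell$ and $\Theta=B_Y^{\mathrm{cr}}-g_*G$. Since $K_W+B_W^{\mathrm{cr}}-G\sim_\Q0$, this divisor is the pullback of $K_Y+\Theta$. Therefore
\begin{equation}\label{eq:subpair}
 A(v,Y,\Theta)=A(v,X,B)+v(G),\qquad 0\le v(G)\le A(v,Y,0)/\ell .
\end{equation}
The last inequality holds because $G_0$ is smooth and $A(v,W,0)\le A(v,Y,0)$. The positive part $\Theta^+$ is at most $B_Y^{\log}$, so $\deg\Theta^+\le r$. Since $K_Y+\Theta\sim_\Q0$, the degree of the negative part $\Theta^-$ is bounded too. Finally, $\deg L_Y\le\deg K_Y+r$ is bounded.

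\begin{prop}[Comparison of discrepancies]\label{prop:comparison}
In Setup~\ref{setup:model}, there are constants $\gamma,\alpha>0$ such that
\[
 A(v,X,B)\ge\gamma A(v,Y,0)\qquad\text{and}\qquad A(v,X,B)\ge\alpha\,v(D)
\]
for every $v$ and every effective $\R$-Cartier divisor $D\equiv L$.
\end{prop}
\begin{proof}
For $n=1$ the first inequality holds with $\gamma=\eps$. Let $n\ge2$ and fix $v$. Choose $G$ with $v(G)=0$, and choose a closed point $y$ in the center of $v$ on $Y$. Take $\pi$ as in Lemma~\ref{lem:projection}(4), and put $\Theta'=\pi_*\Theta$. Near $y$, the map $\pi$ is \'etale and $\pi^*\Theta'=\Theta$. Hence $(\Pj^n,\Theta')$ is sub-$\eps$-lc on a neighborhood $U$ of $\pi(y)$. The restriction $v'$ of $v$ to $K(\Pj^n)$ is normalized, and
\[
 A(v',\Pj^n,\Theta')=A(v,X,B),\qquad A(v',\Pj^n,0)=A(v,Y,0).
\]

Take a log resolution $V_0\to\Pj^n$ of $\Theta'$. In the crepant boundary, replace each negative coefficient by $0$ and each coefficient above $1-\eps$ by $1-\eps$. The result is an $\eps$-lc pair. Let $(V,\Gamma)$ be a minimal model of it over $\Pj^n$, with structure map $h$. Then $\deg h_*\Gamma\le\deg\Theta^+\le r$.

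Over $U$ no coefficient was lowered. There $K_V+\Gamma$ is the sum of $h^*(K_{\Pj^n}+\Theta')$ and an effective divisor. Theorem~\ref{thm:jiao} now gives
\[
 A(v',\Pj^n,\Theta')\ge A(v',V,\Gamma)\ge\gamma A(v',\Pj^n,0),
\]
which is the first inequality.

Since $p^*D$ is nef, the negativity lemma gives $p^*D\le g^*D_Y$. Thus $v(D)\le(\deg L_Y)A(v,Y,0)$ by Lemma~\ref{lem:projection}(5). The second inequality follows from the first.
\end{proof}

\begin{prop}[Approximation by bounded sub-pairs]\label{prop:approx}
In Setup~\ref{setup:model}, fix $\eta>0$. There are a birational morphism $\mu\colon V\to Y$ from a smooth projective variety, a reduced SNC divisor $\Sigma$ on $V$, and a $\Q$-divisor $\Xi$ supported on $\Sigma$, such that the triples $(V,\Sigma,\mu^*H)$ form a bounded family and
\[
 \bigl|A(v,V,\Xi)-A(v,X,B)\bigr|\le\eta\,A(v,X,B)\qquad\text{for all }v.
\]
\end{prop}
\begin{proof}
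Fix an integer $m\ge2/(\gamma\eta)$, and take $\ell\ge m$ in the construction of $\Theta$. Consider the multiplier ideals $\mathfrak a_\pm=\cJ(Y,m\Theta^\pm)$. As in \cite{Jiao}, they satisfy
\begin{equation}\label{eq:multiplier}
 m\,v(\Theta^\pm)-A(v,Y,0)<v(\mathfrak a_\pm)\le m\,v(\Theta^\pm).
\end{equation}
The first inequality comes from the definition. The second follows from subadditivity \cite{DEL}, which gives $\cO_Y(-jm\Theta^\pm)\subseteq\mathfrak a_\pm^j$ for divisible $j$.

By Lemma~\ref{lem:projection}(5), Nadel vanishing and Castelnuovo--Mumford regularity, $\mathfrak a_\pm\otimes\cO_Y(K_Y+jH)$ is globally generated for $j>m\deg\Theta^\pm+n$. So the ideals $\mathfrak a_\pm$ are generated in bounded degree, and the data $(Y,H,\mathfrak a_+,\mathfrak a_-)$ form a bounded family. By noetherian induction, they have log resolutions $\mu\colon V\to Y$ in a bounded family.

Write $\mathfrak a_\pm\cO_V=\cO_V(-F_\pm)$, and let $\Sigma$ be the union of $\Supp(F_++F_-)$ and the exceptional divisor. Define $\Xi$ by
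\[
 K_V+\Xi=\mu^*K_Y+(F_+-F_-)/m.
\]
By \eqref{eq:subpair} and \eqref{eq:multiplier}, $A(v,V,\Xi)$ differs from $A(v,X,B)$ by at most $2A(v,Y,0)/m$. By Proposition~\ref{prop:comparison}, this is at most $\eta A(v,X,B)$.
\end{proof}

\begin{cor}\label{cor:contraction}
In Setup~\ref{setup:model}, there is a birational morphism $\mu'\colon V'\to Y$ from a smooth projective variety such that the pairs $(V',\mu'^*H)$ form a bounded family and every prime divisor of $X$ appears on $V'$.
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:approx} with $\eta=\eps/4$. Each component $\Sigma_i$ of $\Sigma$ has $a_i:=A(\Sigma_i,V,\Xi)\ge3\eps/4$. Let $E$ be a prime divisor on $X$ that is exceptional over $V$. Since $A(E,X,B)\le1$,
\[
 A(E,V,\Sigma)+\sum_ia_i\ord_E(\Sigma_i)=A(E,V,\Xi)\le1+\eps/4 .
\]
The center of $E$ lies in $\Sigma$, since otherwise the left side is at least $2$. The sum is then at least $3\eps/4$, so the nonnegative integer $A(E,V,\Sigma)$ is zero. Thus $E$ is a monomial valuation at a stratum of $\Sigma$, with $\ord_E(\Sigma)\le2/\eps$. A bounded number of blowups of strata extracts all such valuations.
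\end{proof}

\section{From a bounded model to a bounded variety}\label{sec:volume}

Suppose that the volume of $L$ is bounded below. We replace a bounded multiple of $L$ by a nearby integral divisor, and use lengths of extremal rays to see that it is still nef. This use of extremal rays goes back to Shokurov. The bound for Cartier indices through local volumes follows \cite{HQZ}.

\begin{prop}\label{prop:recovery}
In Setup~\ref{setup:model}, assume that $H^1(Y,\cO_Y)=H^2(Y,\cO_Y)=0$ and $L^n\ge w>0$. Then $X$ has a very ample divisor $H_X$ such that $H_X-L$ is ample and $H_X^n$ is bounded in terms of $n,r,\eps,w$.
\end{prop}
\begin{proof}
Let $(X_0,B_0)\to(X,B)$ be a small $\Q$-factorialization, and write $L$ also for its pullback. We apply Section~\ref{sec:discrepancies} to $(X_0,B_0)$, with $\alpha\le1$ rational.

\smallskip\noindent\emph{Step 1: Cartier indices.}
Let $v$ be centered at a closed point of $X_0$. If $s^n\vol(v)<L^n$, counting sections gives an effective $D\sim_\Q L$ with $v(D)\ge s$. Proposition~\ref{prop:comparison} then gives $A(v,X_0,0)\ge\alpha s$. Hence
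\[
 A(v,X_0,0)^n\vol(v)\ge\alpha^nw .
\]
The local volume of a point is the infimum of these numbers \cite{LiXu}. The order of the local fundamental group of the smooth locus is at most $n^n$ divided by the local volume \cite[Corollary~1.4]{XZ}. So there is a bounded integer $I$ such that $ID$ is Cartier for every Weil divisor $D$ on $X_0$.

\smallskip\noindent\emph{Step 2: generators dominated by $L$.}
We have $p^*L\preceq g^*L_Y\preceq(\deg L_Y)g^*H$. Thus $L^n$ and $(p^*L)^{n-1}\cdot g^*H$ are bounded. Since $L^n\ge w$, Siu's inequality \cite[Theorem~2.2.15]{Laz} gives $g^*H\preceq c_0\,p^*L$ with $c_0$ bounded.

Take $V'$ from Corollary~\ref{cor:contraction}. Its Picard number equals $b_2(V')$. Stratify the family of the $V'$ and pass to finite covers of the strata. Very ample divisors spanning $N^1$ of a geometric generic fiber then spread out, and they span $N^1$ of every fiber. On the generic fiber, each of them is at most a member of some $|j\mu'^*H|$, because $\mu'^*H$ is big. This also spreads out. Pushing forward, we find a bounded integer $c$ and at most $c$ effective Weil divisors $G_j$ on $X_0$ that span $N^1(X_0)_\Q$ and satisfy $G_j\preceq cL$.

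\smallskip\noindent\emph{Step 3: an integral approximation.}
Put $u=2nI+3$ and $\lambda=\lceil4(u+2)/\alpha\rceil$. Write $L\equiv\sum l_jG_j$. By Dirichlet's theorem, there are a bounded positive integer $q$ and integers $n_j$ with $|ql_j-n_j|\le1/(2\lambda c^2)$. Put
\[
 N=\sum n_jG_j,\qquad \xi=qL-N.
\]
Then $\pm\lambda\xi\preceq\frac12L$. In particular $\frac12L\preceq N\preceq(q+1)L$, and there are effective divisors $D_\pm\sim_\Q L\pm\lambda\xi$. Since $D_++D_-\sim_\Q2L$, Proposition~\ref{prop:comparison} shows that $(X_0,B_0+\frac\alpha4D_\pm)$ is $\eps/2$-lc.

For an integer $s$ with $|s|\le u$, we have $2N+s\xi=2qL+(s-2)\xi$ and $|s-2|/\lambda\le\alpha/4$. Add to $B_0$ the divisor $\frac{|s-2|}\lambda D_\pm$, with the sign of $s-2$, and a general $\Q$-member of a suitable positive multiple of $L$. This gives a boundary $B^{(s)}$ with
\begin{equation}\label{eq:adjoint-range}
 (X_0,B^{(s)})\ \text{ $\eps/2$-lc},\qquad K_{X_0}+B^{(s)}\sim_\Q2N+s\xi .
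\end{equation}

\smallskip\noindent\emph{Step 4: $N$ is nef and numerically trivial over $X$.}
Suppose that $N$ is not nef. By \eqref{eq:adjoint-range} with $s=0$, there is an $N$-negative extremal ray $R$. Since $L$ is nef, $\xi\cdot R\ge-N\cdot R>0$. So $R$ is also negative for $2N-u\xi$. By \cite{Kawamata}, it is spanned by a curve $C$ with $-(2N-u\xi)\cdot C\le2n$. But $\xi\cdot C\ge-N\cdot C\ge1/I$, so the left side exceeds $u/I>2n$. Hence $N$ is nef.

Over $X$ we have $L\equiv0$, and so $2N+u\xi\equiv-(u-2)N$. If $N$ were not numerically trivial over $X$, the relative cone theorem would give a curve $C$ with $0<(u-2)N\cdot C\le2n$. This is impossible, because $u-2>2nI$.

\smallskip\noindent\emph{Step 5: conclusion.}
The divisor $IN$ is Cartier, nef and big, and $2N\sim_\Q K_{X_0}+B^{(0)}$. Let $\overline X$ be its ample model. By effective base point freeness \cite{Kollar93} and Castelnuovo--Mumford regularity, there is a bounded $m\ge3$ such that $mN$ is the pullback of a very ample divisor $\overline H$ on $\overline X$. The degree $\overline H^n\le m^n(q+1)^nL^n$ is bounded.

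By Step~4, the morphism $X_0\to\overline X$ factors through $X$. The pushforward of $B^{(0)}$ defines an $\eps/2$-lc pair on $X$, whose log canonical divisor is $\Q$-linearly equivalent to the pullback of $\frac2m\overline H$. Theorem~\ref{thm:birkar}(2), applied to $X\to\overline X$, gives a very ample divisor $H_X$ with $H_X^n$ and $N\cdot H_X^{n-1}$ bounded. Since $L\preceq2N$, the number $L\cdot H_X^{n-1}$ is bounded. By Lemma~\ref{lem:projection}(2), a bounded multiple of $H_X$ has the required properties.
\end{proof}

\section{Pairs on the base of a Fano type fibration}\label{sec:base}

This section contains the inductive step. We construct a pair of smaller dimension, and we show that a bounded model of it gives a bounded model of the original pair.

\begin{setup}\label{setup:induction}
Let $(W,\Gamma)$ be a log smooth projective $\Q$-pair of dimension $n$ with coefficients at most $1-\eps$. Assume that $\Gamma$ and $K_W+\Gamma$ are big, and that $K_W+\Gamma$ satisfies $\Rk k$. Put
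\[
 t=\min\{s\ge0:K_W+s\Gamma\text{ is pseudo-effective}\}.
\]
Taking $\cF=\Omega^1_W$ in Definition~\ref{defn:R} shows that $(k+1)K_W+\Gamma$ is not pseudo-effective. Therefore
\begin{equation}\label{eq:threshold}
 \frac1{k+1}<t<1 .
\end{equation}
By \cite{BCHM}, the number $t$ is rational and $(W,t\Gamma)$ has a good minimal model $(X_0,\Theta_0)$. Let $f_0\colon X_0\to Z_0$ be the contraction to its ample model, and write $K_{X_0}+\Theta_0\sim_\Q f_0^*Q$ with $Q$ ample. Since $K_W+t\Gamma$ is not big, $d=\dim Z_0<n$. We use the notation $a(T)$, $M^S$ and $\delta$ of Section~\ref{sec:preliminaries} for this fibration.
\end{setup}

For a prime divisor $E$ over $W$, let $c(E)$ be its coefficient in $\Gamma$ if $E$ lies on $W$, and put $c(E)=1-\eps$ otherwise. On a log resolution $W'$ of $(W,\Gamma)$, put $\Gamma'=\sum_{E\subset W'}c(E)E$. This divisor is big and has SNC support. Define
\[
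 e(E)=A(E,X_0,\Theta_0)-1+t\,c(E),\qquad N^{W'}=\sum_{E\subset W'}e(E)E .
\]
We have $e(E)\ge0$, because $A(E,X_0,\Theta_0)\ge A(E,W,t\Gamma)\ge1-t\,c(E)$ by \eqref{eq:snc}. We have $e(E)=0$ if $E$ lies on $X_0$. For the induced map $\phi_0\colon W'\dashrightarrow Z_0$,
\begin{equation}\label{eq:zariski}
 K_{W'}+t\Gamma'\sim_\Q\phi_0^*Q+N^{W'} .
\end{equation}
For a prime divisor $T$ over $Z_0$, put
\[
 \nu(T)=\inf_{E\mapsto T}\frac{e(E)}{m_E},\qquad b(T)=1-a(T)+\nu(T).
\]
The numbers $b(T)$ are the coefficients in the canonical bundle formula of Fujino and Mori \cite{FM}. If $T$ lies on $Z_0$, then some divisor on $X_0$ dominates it, so $\nu(T)=0$.

\begin{lem}[Minimal models over a smooth base]\label{lem:relative}
Assume that $d>0$, and let $S$ be a smooth projective variety birational to $Z_0$. Choose $W'$ with morphisms to $X_0$ and to $S$. Let $(X_1,t\Gamma_1)$ be a good minimal model of $(W',t\Gamma')$ over $S$. Let $f_1\colon X_1\to Z_1$ be the contraction to its relative ample model, and write $K_{X_1}+t\Gamma_1\sim_\Q f_1^*Q_1$. Then $Z_1\to S$ is birational, and
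\begin{equation}\label{eq:relative}
 (Q_1)_S\sim_\Q K_S+\sum_{T\subset S}b(T)T+M^S,\qquad 0\le b(T)\le1-\delta .
\end{equation}
\end{lem}
\begin{proof}
Write $h\colon W'\to S$ and $N=N^{W'}$. If $E$ is exceptional over $W'$, then \eqref{eq:snc} gives
\[
 e(E)=A(E,W',t\Gamma')+\ord_E(N)-1+t(1-\eps)\ge\ord_E(N).
\]
So for $T\subset S$ the infimum defining $\nu(T)$ is attained on $W'$. In other words, $\nu(T)$ is the largest number with $N\ge\nu(T)h^*T$ over the generic point of $T$.

The divisor $N$ is effective and exceptional over $X_0$. Hence every section of $\cO(jN)$ on the generic fiber of $h$ lies in $K(S)$, and $Z_1\to S$ is birational. Over the generic point of $T$, the sections of $\cO(jN)$ for divisible $j$ are the elements of $K(S)$ with a pole of order at most $j\nu(T)$. By \eqref{eq:zariski}, the fixed part of $K_{W'}+t\Gamma'$ over this point is therefore $N-\nu(T)h^*T$. The moving part is the pullback of $K_{X_1}+t\Gamma_1$. It follows that
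\[
 (Q_1)_S\sim_\Q Q_S+\sum_{T\subset S}\nu(T)T,\qquad
 A(E,X_1,t\Gamma_1)=A(E,X_0,\Theta_0)-m_E\,\nu(T)\quad\text{for }E\mapsto T .
\]
The first relation and \eqref{eq:cbf} give the formula for $(Q_1)_S$. By the second, $1-b(T)$ is the invariant $a(T)$ of the fibration $f_1$. It is at most one because $T$ lies on $Z_1$. It is at least $\delta$ by Theorem~\ref{thm:birkar}(1), because $(X_1,t\Gamma_1)$ is $\eps$-lc.
\end{proof}

\begin{prop}[A pair on the base]\label{prop:descent}
Assume that $d>0$. There are a resolution $Z\to Z_0$, on which the moduli part descends, and an effective $\Q$-divisor $D\sim_\Q M^Z+Q_Z$, such that
\[
 \Delta=\sum_{T\subset Z}b(T)T+D
\]
has the following properties: the pair $(Z,\Delta+D)$ is $\delta/2$-lc, and $K_Z+\Delta$ is big and satisfies $\Rk{2k}$.
\end{prop}
\begin{proof}
Only finitely many prime divisors $E\subset W$ satisfy $E\mapsto T$ with $T$ exceptional over $Z_0$. Choose $Z$ so high that it contains all these $T$ and that the moduli part descends to a nef divisor $M^Z$. We also require that the exceptional divisors, together with the divisors $T$ with $a(T)\ne1$, form an SNC divisor. Then $\sum_{T\subset Z}b(T)T$ has SNC support, and its coefficients lie in $[0,1-\delta]$ by Lemma~\ref{lem:relative}. Choose $D$ by $(*)$. By \eqref{eq:cbf},
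\[
 K_Z+\Delta\sim_\Q2Q_Z+\sum_{T\subset Z}\nu(T)T,
\]
and this divisor is big.

Let $\phi\colon W\dashrightarrow Z$ be the induced map. By the choice of $Z$, each prime divisor $E\subset W$ dominates either $Z$ or a prime divisor $T\subset Z$. In the second case $m_E\nu(T)\le e(E)$. Thus $\phi^*\sum\nu(T)T\le N^W$. With \eqref{eq:zariski}, this gives
\[
 \phi^*(K_Z+\Delta)\preceq2(K_W+t\Gamma)\preceq2(K_W+\Gamma).
\]
Lemma~\ref{lem:R}(2) shows that $K_Z+\Delta$ satisfies $\Rk{2k}$.
\end{proof}

\begin{prop}[Lifting a bounded model]\label{prop:lift}
In Setup~\ref{setup:induction}, assume that $d=0$, or that the pair $(Z,\Delta)$ of Proposition~\ref{prop:descent} has an $r_1$-model. Then $(W,\Gamma)$ has an $r$-model with $r=r(n,k,\eps,r_1)$.
\end{prop}
\begin{proof}
Suppose first that $d>0$. Let $(S,H)$ be the given model, and apply Lemma~\ref{lem:relative} to $S$.

\smallskip\noindent\emph{Step 1: the degree of $(Q_1)_S$.}
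Let $T$ run over the prime divisors on $S$ that are exceptional over $Z$. The divisor $(K_Z+\Delta)_S$ has nonnegative degree, so \eqref{eq:log-crepant} gives
\[
 \sum_TA(T,Z,\Delta)\deg T\le\deg K_S+r_1 .
\]
Since $(Z,\Delta+D)$ is lc, $\ord_T(D)\le A(T,Z,\Delta)$. The strict transform of $D$ has degree at most $r_1$. Hence $\deg D_S\le\deg K_S+2r_1$. As $D_S\sim_\Q M^S+Q_S$ and $Q_S$ is big, the same bound holds for $\deg M^S$. Moreover, the boundary term in \eqref{eq:relative} is at most $\Delta_S^{\log}$. Therefore $\deg(Q_1)_S$ is bounded above.

\smallskip\noindent\emph{Step 2: the base $Z_1$.}
Let $H_1$ be the pullback of $H$ to $Z_1$. The divisor $K_{X_1}+t\Gamma_1$ is nef over $S$. By the cone theorem and the bound for lengths of extremal rays, $Q_1+2nH_1$ is nef. Thus $L_1=Q_1+(2n+1)H_1$ is nef, and $L_1^d\ge1$.

By \eqref{eq:ordinary-base}, there is a $\delta/2$-lc $\Q$-pair $(Z_1,\Delta_1)$ with $K_{Z_1}+\Delta_1\sim_\Q L_1$. Since $Z_1\to S$ is a morphism, $(\Delta_1)_S^{\log}$ is the pushforward of $\Delta_1$. Its class is $(Q_1)_S+(2n+1)H-K_S$, which has bounded degree by Step~1. So $(S,H)$ is an $r_2$-model of $(Z_1,\Delta_1)$ with $r_2$ bounded.

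Lemma~\ref{lem:R}(3), applied on $Z$, gives $H^1(S,\cO_S)=H^2(S,\cO_S)=0$. Proposition~\ref{prop:recovery} now provides a very ample divisor $H_{Z_1}$ of bounded degree such that $H_{Z_1}-L_1$ is ample. Then $H_{Z_1}-Q_1$ is ample too.

\smallskip\noindent\emph{Step 3: the total space.}
This step also covers $d=0$. In that case we take $(X_1,t\Gamma_1)=(X_0,\Theta_0)$, and $Z_1$ is a point. By Theorem~\ref{thm:birkar}(2), $X_1$ has a very ample divisor of bounded degree with respect to which $f_1^*H_{Z_1}$ has bounded degree. By Lemma~\ref{lem:projection}(3),
\[
 t\deg\Gamma_1=\deg f_1^*Q_1-\deg K_{X_1}\le\deg f_1^*H_{Z_1}-\deg K_{X_1}
\]
is bounded. By \eqref{eq:threshold}, so is $\deg\Gamma_1$. Every prime divisor on $X_1$ that is exceptional over $W$ has coefficient $1-\eps\ge1/2$ in $\Gamma_1$. Hence $\Gamma^{\log}_{X_1}\le2\Gamma_1$, and Lemma~\ref{lem:resolve} completes the proof.
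\end{proof}

\section{The induction on dimension}\label{sec:induction}

\begin{thm}\label{thm:model}
There is $r=r(n,k,\eps)$ with the following property. Let $(W,\Gamma)$ be an $\eps$-lc $\Q$-pair, with $W$ smooth and projective of dimension $n\ge1$. If $K_W+\Gamma$ is big and satisfies $\Rk k$, then $(W,\Gamma)$ has an $r$-model.
\end{thm}
\begin{proof}
Assume the theorem in smaller dimensions, for all $k$ and $\eps$. Choose an effective $G\sim_\Q K_W+\Gamma$ and a rational $0<\eta\le1$ such that $(W,\Gamma+\eta G)$ is $\eps/2$-lc. On a log resolution $W_1$ of this pair, let $\Lambda$ be the strict transform of $\Gamma+\eta G$ plus $1-\eps/2$ times the reduced exceptional divisor.

The divisor $\Lambda$ is big, because its support contains the total transform of $G$. The divisor $K_{W_1}+\Lambda$ is big, because it is at least the pullback of $K_W+\Gamma+\eta G$. It satisfies $\Rk{2k}$ by Lemma~\ref{lem:R}(2), applied to $W\dashrightarrow W_1$. An $r$-model of $(W_1,\Lambda)$ is a $2r$-model of $(W,\Gamma)$.

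We may therefore work in Setup~\ref{setup:induction}. If $d>0$, the induction hypothesis gives a bounded model of the pair $(Z,\Delta)$ of Proposition~\ref{prop:descent}. In either case Proposition~\ref{prop:lift} applies. For $n=1$ only $d=0$ occurs, which starts the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:birational}]
Let $p\colon W\to X$ be a log resolution. Let $\Gamma$ be the strict transform of $B$ plus $1-\eps$ times the reduced exceptional divisor. Then $K_W+\Gamma\ge p^*(K_X+B)$ is pseudo-effective. A general deformation of $C$ avoids any given subset of codimension two \cite[Proposition~II.3.7]{KollarRC}. It therefore lifts to a very free curve on $W$ disjoint from the exceptional locus, and $(K_W+\Gamma)\cdot C\le k$.

Increase the coefficients of $\Gamma$ slightly to rational numbers, and add a small general ample $\Q$-divisor. The new pair is $\eps/2$-lc. Its log canonical divisor is big and has degree less than $k+1$ on $C$. By Lemma~\ref{lem:R}(1) and Theorem~\ref{thm:model}, it has an $r$-model with $r$ bounded. This is a $2r$-model of $(X,B)$.
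\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:perturb} with $P\cdot C\le1$. The pair $(X,B')$ is $\eps/2$-lc, the divisor $L'$ is ample, and $L'\cdot C\le k+1$. By Theorem~\ref{thm:birational}, we are in Setup~\ref{setup:model} with bounded $r$. The model $Y$ is rationally connected, so $H^1(Y,\cO_Y)=H^2(Y,\cO_Y)=0$.

Corollary~\ref{cor:contraction} gives (a). For (b), choose an effective $D'\equiv L'-L$. Proposition~\ref{prop:comparison} gives
\[
 \alpha\,v(D)\le\alpha\,v(D+D')\le A(v,X,B')\le2A(v,X,B),
\]
so $\lct(X,B;D)\ge\alpha/2$. Since $L'-L$ is ample, $L'^n\ge L^n$, and Proposition~\ref{prop:recovery} gives (c).
\end{proof}

\section{Betti numbers and K\"ahler manifolds}\label{sec:applications}

Batyrev and Kontsevich observed that the log discrepancy function of a smooth projective variety determines its Betti numbers; see \cite{Batyrev,DL}. We show that an approximation of this function is enough.

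\begin{prop}\label{prop:betti}
Let $X$ be smooth and projective of dimension $n$. Let $L$ be a $\Q$-divisor satisfying $\Rk k$ such that $L$ and $L-K_X$ are ample. Then $X$ is birationally bounded, and its Betti numbers are bounded, in terms of $n$ and $k$. For each $w>0$, the varieties $X$ with $L^n\ge w$ form a bounded family.
\end{prop}
\begin{proof}
Put $B=B_0/\ell$, where $B_0\in|\ell(L-K_X)|$ is smooth and $\ell$ is large. Then
\[
 (1-1/\ell)A(v,X,0)\le A(v,X,B)\le A(v,X,0).
\]
By Theorem~\ref{thm:model}, $(X,B)$ has an $r$-model with $r=r(n,k)$. Together with Lemma~\ref{lem:R}(3) and Proposition~\ref{prop:recovery}, this proves everything except the bound for Betti numbers.

Put $\eta=1/(4n+4)$. Proposition~\ref{prop:approx} gives a log smooth couple $(V,\Sigma)$ in a bounded family and a divisor $\Xi=\sum\xi_i\Sigma_i$ with
\begin{equation}\label{eq:betti-approx}
 \bigl|A(v,V,\Xi)-A(v,X,0)\bigr|\le\eta\,A(v,X,0)\qquad\text{for all }v.
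\end{equation}
In particular $1-\xi_i\ge1/2$ for each $i$.

Take a common resolution $W$ of $X$ and $V$, and an SNC divisor $\sum_{j\in J}E_j$ containing both exceptional loci and the preimage of $\Sigma$. Let $\mathcal P(\,\cdot\,)\in\Z[z]$ be the virtual Poincar\'e polynomial. For $\bm\in\Z_{\ge0}^J$, let $E^\circ_{\bm}$ be the set of points lying on exactly those $E_j$ with $m_j>0$, and put
\[
 c_{\bm}=\mathcal P(E^\circ_{\bm})\,(z^2-1)^{\#\{j\,:\,m_j>0\}}.
\]
This polynomial has degree at most $2n$. Define $c^V_{\bs}$ in the same way for $(V,\Sigma)$. Set
\[
 a_X(\bm)=\sum_jm_jA(E_j,X,0),\qquad a_V(\bm)=\sum_jm_jA(E_j,V,0),\qquad s_i(\bm)=\sum_jm_j\ord_{E_j}(\Sigma_i).
\]
Write $|\bs|=\sum s_i$. The change of variables formula of motivic integration \cite{DL} gives the following identities in $\Z((z^{-1}))$:
\begin{equation}\label{eq:motivic}
 \mathcal P(X)=\sum_{\bm}c_{\bm}z^{-2a_X(\bm)},\qquad
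 \sum_{\bm\,:\,\bs(\bm)=\bs}c_{\bm}z^{-2a_V(\bm)}=c^V_{\bs}z^{-2|\bs|}.
\end{equation}

Let $e(\bs)$ be an integer nearest to $\sum\xi_is_i$, and put $\psi(\bm)=a_V(\bm)-e(\bs(\bm))$. Applying \eqref{eq:betti-approx} to each $E_j$ and summing, we get
\[
 |\psi(\bm)-a_X(\bm)|\le\eta\,a_X(\bm)+\tfrac12 .
\]
If $a_X(\bm)\le2n+1$, the right side is less than one, so the integers $\psi(\bm)$ and $a_X(\bm)$ are equal. Otherwise both exceed $n$. Replacing $a_X$ by $\psi$ in \eqref{eq:motivic} therefore changes only negative powers of $z$. Modulo such powers,
\[
 \mathcal P(X)\equiv\sum_{\bm}c_{\bm}z^{-2\psi(\bm)}=\sum_{\bs}c^V_{\bs}\,z^{-2(|\bs|-e(\bs))}.
\]
Since $|\bs|-e(\bs)\ge(|\bs|-1)/2$, only the terms with $|\bs|\le2n+1$ contribute to nonnegative powers. There are boundedly many such terms. Their coefficients are bounded, because $(V,\Sigma)$ lies in a bounded family. The coefficients of $\mathcal P(X)$ are the Betti numbers of $X$, so these are bounded.
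\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
Add a small ample $\R$-divisor to $L$ so that the sum is rational and has degree less than $k+1$ on $C$. Then apply Lemma~\ref{lem:R}(1) and Proposition~\ref{prop:betti}.
\end{proof}

For the corollary we verify $\Rk k$ directly. The arguments are quantitative forms of the vanishing arguments that deduce rational connectedness from curvature; compare \cite{Yang,LZZ}. We normalize the Ricci form so that it represents $2\pi c_1(X)$.

\begin{proof}[Proof of Corollary~\ref{cor:kahler}]
We first show that $H^2(X,\cO_X)=0$ and that $[\omega]$ satisfies $\Rk{7n}$. The vanishing implies that $X$ is projective and that $[\omega]$ is the class of an ample $\R$-divisor.

In case (2), the mean curvature endomorphism of $\Omega^d_X$ is at most $-d\rho$. Let $\cL\to\Omega^d_X$ be a nonzero map from a line bundle, with $d\ge1$. The Chern--Weil formula for subsheaves \cite[Chapter~V]{Kobayashi} gives
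\[
 2\pi n\,c_1(\cL)\cdot[\omega]^{n-1}\le-d\int_X\rho\,\omega^n\le-[\omega]^n .
\]
Taking $\cL=\cO_X$ shows that there are no holomorphic $2$-forms. For $\cL=\det\cF$, the class $[\omega]+7n\,c_1(\cL)$ has negative intersection with $[\omega]^{n-1}$, so it is not pseudo-effective.

In case (1), the vanishing is \cite[Theorem~1.7]{Yang}. Let $\cF\subseteq\Omega^1_X$ have rank $d\ge1$, and suppose that $[\omega]+7n\,c_1(\det\cF)$ is pseudo-effective. Then $\det\cF$ has a singular metric whose local weights $\varphi$ are quasi-plurisubharmonic and satisfy $\sqrt{-1}\,\partial\bar\partial\varphi\ge-\frac{2\pi}{7n}\omega$. Let $\sigma$ be the image in $\Omega^d_X$ of the corresponding local frame. The function $\log|\sigma|^2+\varphi$ is globally defined and upper semicontinuous. It attains a finite maximum at some point $x$.

The nonzero form $\sigma(x)$ is decomposable. So it is a multiple of $e^1\wedge\dots\wedge e^d$ for some unitary frame $e_1,\dots,e_n$ at $x$. Write $R$ for the curvature tensor. At $x$ we have
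\[
 \partial_{e_i}\bar\partial_{e_i}\log|\sigma|^2\ge\sum_{j\le d}R(e_i,\bar e_i,e_j,\bar e_j).
\]
Averaging the holomorphic sectional curvature over the unit sphere in the span of $e_1,\dots,e_d$ gives
\[
 \sum_{i,j\le d}R(e_i,\bar e_i,e_j,\bar e_j)\ge\frac{d(d+1)}2 .
\]
Thus $\partial_{e_i}\bar\partial_{e_i}\log|\sigma|^2\ge1>2\pi/(7n)$ for some $i\le d$. On a small disc through $x$ tangent to $e_i$, the function $\log|\sigma|^2+\varphi$ is then strictly subharmonic. This contradicts the maximality at $x$.

In both cases $(\kappa+1)[\omega]+c_1(X)$ is a K\"ahler class. Choose a $\Q$-divisor $L$ such that $L-(\kappa+1)[\omega]$ and $2(\kappa+1)[\omega]-L$ are ample. Then $L$ and $L-K_X$ are ample, and $L^n\ge[\omega]^n$. By Lemma~\ref{lem:R}(2), $L$ satisfies $\Rk{14n(\kappa+1)}$. Proposition~\ref{prop:betti} gives all the assertions, since Hodge numbers are bounded by Betti numbers.
\end{proof}

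The pointwise lower bound for the Ricci curvature was used only through the nefness of $2\pi c_1(X)+\kappa[\omega]$.

\begin{rem}[The hypotheses of Theorem~\ref{thm:main}]\label{rem:examples}
None of the three hypotheses can be dropped from part (c).
\begin{enumerate}
\item Let $X$ be a toric weighted blowup of $\Pj^2$, let $B$ be the toric boundary, and let $L$ be the pullback of a line. All hypotheses hold with $\eps=0$, and these surfaces are unbounded.
\item Blowups of $\Pj^2$ at arbitrarily many points, with $B=0$ and the same $L$, satisfy everything except the nefness of $L-K_X$.
\item On the Hirzebruch surface $\mathbb F_a$, $a\ge1$, let $F$ be a fiber and let $\xi$ be a section with $\xi^2=a$. For $L=aF+\xi/a$, both $L$ and $L-K_{\mathbb F_a}=(2+1/a)\xi+2F$ are ample, and $L^2=2+1/a$. So the degree bound on a very free curve cannot be replaced by upper and lower bounds for the volume.
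\end{enumerate}
\end{rem}

\end{document}
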